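\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbb{H}}
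\newcommand{\bL}{\mathbb{L}}
\newcommand{\gen}{\mathscr{L}_{\epsilon}}
\newcommand{\En}{\mathscr{E}_{\epsilon}}
\newcommand{\capa}{\mathrm{cap}_{\epsilon}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Short Proof of the Non-reversible Eyring--Kramers Formula]
{Eyring--Kramers Formula for Non-reversible Diffusions with Gibbs Invariant Measure: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the Eyring--Kramers formula of Lee and Seo
[Probab. Theory Related Fields 182: 849--903, 2022] for non-reversible diffusions with a Gibbs
invariant measure, for an arbitrary Morse landscape. The capacity is compared with the Dirichlet
energy of one smooth test function, and this energy is a Laplace integral. A single weighted
Poincar\'e inequality controls both the error in this comparison and the mass of the equilibrium
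potential, so that \textit{no pointwise estimate of the equilibrium potential is needed beyond the
maximum principle}. The proof allows any starting point in the valley, and it gives a relative error
$O(\e^{1/2})$ when the drift is of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basic model of metastability without reversibility is the stochastic differential equation
\begin{equation}\label{eSDE}
d\bx_\e(t)\,=\,-(\nabla U+\bl)(\bx_\e(t))\,dt+\sqrt{2\e}\,d\bm{w}_t
\end{equation}
in $\R^d$. Here $\bm{w}_t$ is a Brownian motion, $\e>0$ is small, $U$ is a confining Morse function,
and the vector field $\bl$ satisfies
\begin{equation}\label{eell}
\nabla U\cdot\bl\,\equiv\,0\qquad\text{and}\qquad\nabla\cdot\bl\,\equiv\,0\;.
\end{equation}
These conditions make the Gibbs measure $e^{-U/\e}\,d\bx$ invariant. The process is reversible only
if $\bl\equiv\bm{0}$.

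\subsubsection*{Eyring--Kramers formula}

The process needs an exponentially long time to move from one valley of $U$ to another. The
Freidlin--Wentzell theory \cite{FW} identifies the exponent, and the Eyring--Kramers formula
\cite{Ey,Kra} identifies the prefactor. For $\bl\equiv\bm{0}$, the formula was proved by Bovier,
Eckhoff, Gayrard, and Klein \cite{BEGK} by means of potential theory. Its non-reversible form was
derived formally by Bouchet and Reygner \cite{BR}. It was proved by Landim, Mariani, and Seo
\cite{LMS} for a class of non-reversible diffusions, and by Lee and Seo \cite{LS} for the model
\eqref{eSDE}--\eqref{eell}. The result of \cite{LS} allows any number of minima in the starting
valley and any number of saddle points on its boundary.

The proof in \cite{LS} has two long parts. In the first, a discontinuous test function is built on
boxes of size $(\e\log\frac1\e)^{1/2}$ around the saddle points and then mollified, and the
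prefactor is extracted from surface integrals over the faces of these boxes. In the second, pointwise
bounds on the equilibrium potential are derived from a renewal inequality of \cite{LMS} and from rough
upper and lower bounds on capacities. Hou \cite{Hou} later obtained the rough bounds from a
variational principle and treated H\"older diffusion coefficients for double wells, following
\cite{LS} for the sharp estimate.

\subsubsection*{Main contribution of this article}

We prove the theorem of \cite{LS} in its full generality (Theorem \ref{tmain}) with neither of these
two parts. The proof uses no variational principle, spectral theory, or large deviations, and it
takes no lemma from the literature on metastability. Besides It\^o calculus, it relies on the Morse
lemma, Laplace's method, the Poincar\'e inequality on a bounded domain, and textbook facts on elliptic
equations.

\subsubsection*{Methodology}

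Let $\gen$ be the generator, $\En$ the Dirichlet energy, and $h$ the equilibrium potential of the
adjoint process. The mean transition time is close to $\int h\,d\mu_\e/\capa$, where $\capa=\En(h)$
and $\mu_\e$ is the Gibbs measure. For a smooth $f$ with the same boundary values as $h$, Green's
formula gives
\begin{equation}\label{eidea}
\capa\,=\,\En(f)-\int(h-f)\,\gen f\,d\mu_\e\;.
\end{equation}
We take for $f$ the error function of $\zeta/\sqrt\e$, where $\zeta$ is a smooth function that does
not depend on $\e$. The inequalities required of $\zeta$ are preserved by convex combinations, so a
partition of unity produces it at once. Then $\En(f)$ is a non-degenerate Laplace integral, and it
already carries the correct prefactor.

By the Cauchy--Schwarz inequality, the last term of \eqref{eidea} is negligible if $h-f$ is
controlled in $L^2$ by its energy. With the weight $e^{-U/\e}$, such control fails when the starting
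valley contains several wells. We therefore use a weight $e^{-V/\e}$, where $V$ agrees with $U$ above
the level of the saddle points and has shallower valleys. The resulting Poincar\'e inequality
(Proposition \ref{pPI}) takes one integration by parts. Applied again, to a regularization of
$\sqrt h-f$, it also evaluates $\int h\,d\mu_\e$.

\subsubsection*{Relation to earlier work}

The formula for the mean transition time is that of \cite{BEGK,LMS}, and computing a non-reversible
capacity by pairing the equilibrium potential with a single test function is the idea of
\cite[Proposition 6.2]{LS}. The error-function profile goes back to \cite{Kra}. Estimating $\En(f)$
together with an $L^2$ norm of $\gen f$ is the quasimode computation of Le Peutrec and Michel
\cite{LM}, who combine it with resolvent estimates to find the small eigenvalues of $\gen$. Error
functions of a nonlinear argument appear in \cite{BLM}. In \cite{LMN}, the spectral method is combined
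with large deviations to obtain the mean exit time from a domain containing a single well. A recent
reversible version of the quasimode method is \cite{BD}.

The integration by parts in Section \ref{sec8} is the Lyapunov function method for Poincar\'e
inequalities \cite{BBCG}, used at low temperature by Menz and Schlichting \cite{MS}, and the change of
weight is in the spirit of Agmon's estimates \cite{Ag}. Testing an equation against functions of its
solution is classical. What we add is the global choice of $\zeta$, the weight $V$, and the
observation that one inequality with this weight replaces the analysis of the equilibrium potential.

\section{Model}\label{sec2}

In this section, we state the assumptions and the few consequences of them that are needed.

\subsubsection*{Potential function $U$ and vector field $\bl$}

Let $\bl\in C^1(\R^d;\R^d)$ satisfy \eqref{eell}. As in \cite{LS}, let $U\in C^3(\R^d)$ be a Morse
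function such that, as $|\bx|\to\infty$,
\begin{equation}\label{egrowth}
\frac{U(\bx)}{|\bx|}\to\infty\;,\qquad
\frac{\bx}{|\bx|}\cdot\nabla U(\bx)\to\infty\;,\qquad
|\nabla U(\bx)|-2\Delta U(\bx)\to\infty\;.
\end{equation}
Then the sublevel sets of $U$ are bounded, and
\begin{equation}\label{efar}
|\nabla U|\,\ge\,1\quad\text{and}\quad\Delta U\,\le\,|\nabla U|^2\qquad\text{outside a compact set}\;.
\end{equation}
In particular, $U$ has finitely many critical points. We always take $\e\le1$, and we work with the
unnormalized Gibbs measure $\mu_\e(d\bx)=e^{-U(\bx)/\e}\,d\bx$. For $a\in\R$,
\begin{equation}\label{etail}
\mu_\e(\{U\ge a\})\,\le\,e^{-a/\e}\int_{\R^d}e^{a-U}\,d\bx\,=\,C_a\,e^{-a/\e}\;.
\end{equation}

\subsubsection*{Diffusion process $\bx_\e(\cdot)$}

The generator of \eqref{eSDE} and its adjoint with respect to $\mu_\e$ are
\begin{equation}\label{egen}
\begin{aligned}
\gen g\,&=\,\e\,e^{U/\e}\,\nabla\cdot(e^{-U/\e}\nabla g)-\bl\cdot\nabla g\;,\\
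\gen^*g\,&=\,\e\,e^{U/\e}\,\nabla\cdot(e^{-U/\e}\nabla g)+\bl\cdot\nabla g\;.
\end{aligned}
\end{equation}
By \eqref{efar}, $\gen U=\e\Delta U-|\nabla U|^2$ is bounded above. Since $U\to\infty$ at infinity,
It\^o's formula shows that the process does not explode. We write $\mathbb{E}^\e_{\bx}$ for the
expectation when $\bx_\e(0)=\bx$, and $\tau_{\mathcal{B}}$ for the hitting time of a set
$\mathcal{B}$.

For a compactly supported Lipschitz function $g$, put
\[
\En(g)\,=\,\e\int|\nabla g|^2\,d\mu_\e\;.
\]
By \eqref{eell}, the field $e^{-U/\e}\bl$ is divergence free. Hence, for all such $g$,
\begin{equation}\label{eskew}
\int\bl\cdot\nabla g\,d\mu_\e\,=\,0\;.
\end{equation}
Applying this to $g^2$ gives $\En(g)=-\int g\,\gen g\,d\mu_\e$ if $g$ is also smooth.

\section{Main Result}\label{sec3}

In this section, we define the constants in the formula and state the theorem. The notation is that
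of \cite{LS}.

\subsection{Metastable valleys}

Fix $H\in\R$ and let $\cH=\{U<H\}$. Let $\cH_0$ be a connected component of $\cH$ and let
$\cH_1=\cH\setminus\cH_0$. We assume that
\[
\Sigma_0\,=\,\overline{\cH_0}\cap\overline{\cH_1}\,\neq\,\emptyset\;.
\]
Let $\cM_i$ be the set of local minima of $U$ in $\cH_i$, and let $\cD_r(\bx)$ be the open ball with
center $\bx$ and radius $r$. The target of the transition is
\[
\cU_\e\,=\,\bigcup_{\bmm\in\cM_1}\cD_\e(\bmm)\;.
\]

\begin{lem}\label{lgeom}
Every $\bs\in\Sigma_0$ is a critical point of index one with $U(\bs)=H$. It has arbitrarily small
open neighborhoods $\cN$ for which $\cN\cap\cH_0$ and $\cN\cap\cH_1$ are connected.
\end{lem}

\subsection{Eyring--Kramers constant}

For a critical point $\bc$, write $\bH^{\bc}=\nabla^2U(\bc)$ and $\bL^{\bc}=D\bl(\bc)$. The transpose
of a matrix is denoted by $\dagger$.

\begin{lem}\label{lmat}
Let $\bs\in\Sigma_0$. Then $\bl(\bs)=\bm{0}$, and $\bH^{\bs}+\bL^{\bs}$ has exactly one negative
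eigenvalue $-\mu^{\bs}$. If $\bv$ is a unit vector with
$(\bH^{\bs}+\bL^{\bs})^\dagger\bv=-\mu^{\bs}\bv$, then the following hold.
\begin{enumerate}
\item We have $\bv\cdot(\bH^{\bs})^{-1}\bv=-1/\mu^{\bs}$.
\item For $a>1$, the matrix $\bH^{\bs}+a\,\mu^{\bs}\,\bv\otimes\bv$ is positive definite, with
determinant $(1-a)\det\bH^{\bs}$.
\end{enumerate}
\end{lem}

Both lemmas are known (cf. \cite{LM,LS}); we prove them in Section \ref{sec4}. Let
$h_0=\min_{\cH_0}U$ and $\cM_0^\star=\{\bmm\in\cM_0:U(\bmm)=h_0\}$, and define
\[
\omega_0\,=\,\sum_{\bs\in\Sigma_0}\frac{\mu^{\bs}}{2\pi\sqrt{-\det\bH^{\bs}}}\;,\qquad
\nu_0\,=\,\sum_{\bmm\in\cM_0^\star}\frac{1}{\sqrt{\det\bH^{\bmm}}}\;.
\]

\subsection{Eyring--Kramers formula}

\begin{thm}\label{tmain}
For every $\bx_0\in\cH_0$, as $\e\to0$,
\[
\mathbb{E}^\e_{\bx_0}[\,\tau_{\cU_\e}\,]\,=\,[\,1+o_\e(1)\,]\,\frac{\nu_0}{\omega_0}\,
\exp\frac{H-h_0}{\e}\;.
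\]
If $\bl$ is of class $C^2$, then the term $o_\e(1)$ is $O(\e^{1/2})$.
\end{thm}

\begin{rem}
The case $\bx_0\in\cM_0$ is \cite[Theorem 3.5]{LS}. The error term indicated in
\cite[Remark 3.6]{LS} is $O(\e^{1/2}\log\frac1\e)$. As in \cite{LS}, there is no genericity
assumption on the critical values of $U$ and no growth assumption on $\bl$.
\end{rem}

The proof is given in Section \ref{sec6}.

\begin{notation}
From now on, $\bx_0$ is fixed and $\e$ is sufficiently small. The constants $c,C>0$ may change from
line to line. The symbol $o_\e(1)$ denotes a quantity that tends to $0$ and is $O(\e^{1/2})$ if
$\bl\in C^2$. Recall that Laplace's method for a $C^3$ phase with non-degenerate minima has relative
error $O(\e^{1/2})$. We write
\[
\alpha_\e\,=\,(2\pi\e)^{d/2}\,e^{-H/\e}\qquad\text{and}\qquad\Lambda\,=\,H-\min_{\R^d}U\;.
\]
\end{notation}

\section{Saddle Points}\label{sec4}

In this section, we prove the two lemmas of Section \ref{sec3}.

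\begin{proof}[Proof of Lemma \ref{lgeom}]
The sets $\cH_0$ and $\cH_1$ are open and disjoint, so $\bs$ belongs to neither, and $U(\bs)=H$. By
the implicit function theorem or the Morse lemma, $\bs$ has arbitrarily small open neighborhoods
$\cN$ with the following property. The set $\cN\cap\cH$ is connected if $\bs$ is a regular point or
has index at least two, it is empty if $\bs$ has index zero, and it has two components if $\bs$ has
index one. Since $\cN$ meets both $\cH_0$ and $\cH_1$, only the last case can occur, and the two
components are $\cN\cap\cH_0$ and $\cN\cap\cH_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmat}]
We omit the superscript $\bs$. Expand $(\nabla U\cdot\bl)(\bs+t\bx)=0$ in $t$. The first order gives
$\bl(\bs)=\bm{0}$, and the second order then gives $\bH\bx\cdot\bL\bx=0$ for all $\bx$. Thus $\bH\bL$
is skew-symmetric, and so is $\mathbb{S}=\bL\bH^{-1}$. The matrix
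$\mathbb{A}=\bH+\bL=(\mathbb{I}+\mathbb{S})\bH$ has negative determinant, since
$\det(\mathbb{I}+\mathbb{S})>0$. Hence it has a negative eigenvalue $-\mu$.

We now use Lyapunov's classical argument. Since $\bH^{-1}\mathbb{A}^\dagger=\mathbb{I}-\mathbb{S}$,
every solution of $\dot{\by}=\mathbb{A}^\dagger\by$ satisfies
$\frac{d}{dt}(\by\cdot\bH^{-1}\by)=2|\by|^2$. For a solution that tends to $\bm{0}$, this gives
\[
\by(0)\cdot\bH^{-1}\by(0)\,=\,-2\int_0^\infty|\by(t)|^2\,dt\;.
\]
So $\bH^{-1}$ is negative definite on the stable subspace of $\mathbb{A}^\dagger$. This subspace
therefore has dimension at most one, and $-\mu$ is the only negative eigenvalue. The choice
$\by(t)=e^{-\mu t}\bv$ proves (1).

By (1), $\det(\bH+a\mu\,\bv\otimes\bv)=(1+a\mu\,\bv\cdot\bH^{-1}\bv)\det\bH=(1-a)\det\bH>0$. Since
$\bH+a\mu\,\bv\otimes\bv\ge\bH$, this matrix has at least $d-1$ positive eigenvalues. The sign of the
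determinant shows that the remaining one is positive too.
\end{proof}

\section{Potential Theory}\label{sec5}

In this section, we express the mean transition time through an equilibrium potential. To avoid any
discussion of infinity, we stop the process when it leaves a ball $\cD_R(\bm{0})\supset\{U\le H+1\}$.
\textit{All constants, error terms, and smallness conditions on $\e$ below are independent of $R$.}

\subsection{Equilibrium potential and capacity}

Let
\[
\cA_\e\,=\,\cD_{\e^2}(\bx_0)\;,\qquad\Omega\,=\,\cD_R(\bm{0})\setminus\overline{\cU_\e}\;,\qquad
\Omega'\,=\,\Omega\setminus\overline{\cA_\e}\;.
\]
The sets $\Omega$ and $\Omega'$ are bounded and smooth, and the coefficients of $\gen$ and $\gen^*$
are $C^1$. Hence the Dirichlet problems
\begin{align*}
\gen u&=-1\ \text{ in }\Omega\;, & u&=0\ \text{ on }\partial\Omega\;,\\
\gen^*h&=0\ \text{ in }\Omega'\;, & h&=0\ \text{ on }\partial\Omega\;,\quad h=1\ \text{ on }\partial\cA_\e
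\end{align*}
have solutions that are $C^2$ up to the boundary \cite[Theorem 6.14]{GT}. By It\^o's formula,
$u(\bx)=\mathbb{E}^\e_{\bx}[\tau_{\partial\Omega}]$. By the maximum principle, $0\le h\le1$. We extend
$h$ to a Lipschitz function on $\R^d$, equal to $1$ on $\cA_\e$ and to $0$ outside $\Omega$.

Let $\bm{n}$ be the outward normal of $\Omega'$ and $dS$ the surface measure. Since $h\le1$,
\[
d\kappa\,=\,\e\,(\nabla h\cdot\bm{n})\,e^{-U/\e}\,dS
\]
is a non-negative measure on $\partial\cA_\e$. Its total mass is the capacity, denoted by $\capa$.

\begin{lem}\label{lgreen}
The following hold.
\begin{enumerate}
\item If $g\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then
$\int g\,d\kappa=-\int_\Omega h\,\gen g\,d\mu_\e$.
\item If $F$ is continuous and piecewise $C^1$ on $[0,1]$ with $F(0)=0$, then
\[
\En(F(h))\,=\,\capa\int_0^1F'(t)^2\,dt\;.
\]
In particular, $\En(h)=\capa>0$.
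\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be Lipschitz and vanish outside $\Omega$. Apply the divergence theorem to
$\e\,g\,e^{-U/\e}\nabla h$ on $\Omega'$. Since $\gen^*h=0$ there, we get
\begin{equation}\label{egreen}
\int g\,d\kappa\,=\,\int(\,\e\,\nabla g\cdot\nabla h-g\,\bl\cdot\nabla h\,)\,d\mu_\e\;.
\end{equation}
For (1), extend $g$ by zero. By \eqref{eskew} applied to $gh$, we may replace $-g\,\bl\cdot\nabla h$
by $h\,\bl\cdot\nabla g$. An integration by parts on $\Omega$ then gives the claim, because $h=0$ on
$\partial\Omega$.

For (2), take $g=G(h)$ with $G(t)=\int_0^tF'(r)^2\,dr$. The left-hand side of \eqref{egreen} is
$G(1)\,\capa$, and the first term on the right-hand side is $\En(F(h))$. The second term vanishes by
\eqref{eskew}, because $G(h)\nabla h$ is the gradient of $\int_0^hG(t)\,dt$.
\end{proof}

\subsection{Mean transition time}

\begin{prop}\label{ptime}
We have
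\[
\Big|\,u(\bx_0)-\frac{1}{\capa}\int h\,d\mu_\e\,\Big|\,\le\,C\,\e\,[\,u(\bx_0)+1\,]\;.
\]
\end{prop}

\begin{proof}
Lemma \ref{lgreen}(1) with $g=u$ shows that $\int h\,d\mu_\e/\capa$ is the average of $u$ over
$\partial\cA_\e$ with respect to the probability measure $\kappa/\capa$. So it suffices to bound
$|u-u(\bx_0)|$ on $\partial\cA_\e$.

The function $w(\bz)=u(\bx_0+\e\bz)$ is non-negative and solves $\Delta w-\bm{b}\cdot\nabla w=-\e$ in
$\cD_8(\bm{0})$, where $\bm{b}(\bz)=(\nabla U+\bl)(\bx_0+\e\bz)$ is bounded in $C^1$ uniformly in
$\e$. For such solutions, the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} and the interior
Schauder estimate \cite[Theorem 6.2]{GT} state, respectively, that
\[
\sup_{\cD_2(\bm{0})}w\,\le\,C\,[\,w(\bm{0})+1\,]\qquad\text{and}\qquad
\sup_{\cD_1(\bm{0})}|\nabla w|\,\le\,C\,\Big[\sup_{\cD_2(\bm{0})}w+1\Big]\;,
\]
with $C$ depending only on $d$ and the bound on $\bm{b}$. Hence
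$|w(\bz)-w(\bm{0})|\le C\e\,[w(\bm{0})+1]$ for $|\bz|=\e$, as required.
\end{proof}

\section{Proof of Eyring--Kramers Formula}\label{sec6}

In this section, we deduce Theorem \ref{tmain} from two statements about explicit integrals. Neither
involves the equilibrium potential. They are proved in Sections \ref{sec7} and \ref{sec8}.

\subsection{The weight and the two estimates}

Since $\cH_0$ is open and connected, its finitely many critical points can be joined to $\bx_0$ by
paths in $\cH_0$. Hence there is $H'<H$ such that $\bx_0$ and all these critical points lie in one
component of $\{U<H'\}$. Fix $\theta>0$ with
\begin{equation}\label{etheta}
\theta\Lambda\,<\,\min\Big\{\,H-H',\ \frac{H-h_0}{2}\,\Big\}\;.
\end{equation}
Note that $\theta<1/2$. Define
\begin{equation}\label{eV}
V\,=\,U+(1-\theta)\,(H-U)\,\one_{\cH_0}+\theta\,(H-U)\,\one_{\cH_1}\;.
\end{equation}
Thus $V$ makes $\cH_0$ almost flat and raises $\cH_1$ slightly. It is locally Lipschitz, because $U=H$
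on $\partial\cH_0\cup\partial\cH_1$. By \eqref{etheta}, we have $V\ge U$ everywhere and
\begin{equation}\label{eVprop}
U<V<H\ \text{ on }\cH\;,\qquad V>H'\ \text{ on }\cH_0\;,\qquad V\le U+\frac{H-h_0}{2}\ \text{ on }\cH_1\;.
\end{equation}

\begin{prop}\label{ptest}
There is a smooth function $f=f_\e:\R^d\to[0,1]$, supported in $\{U\le H+1\}$, with $f=1$ on $\cA_\e$
and $f=0$ on $\cU_\e$, such that
\begin{gather}
\En(f)\,=\,[\,1+o_\e(1)\,]\,\alpha_\e\,\omega_0\;,\label{ef1}\\
\Big(\int(\gen f)^2\,e^{(V-2U)/\e}\,d\bx\Big)^{1/2}\,=\,o_\e(1)\,\alpha_\e^{1/2}\;,\label{ef2}\\
(f-\one_{\cH_0})^2\,\le\,e^{(U-H)/\e}\quad\text{on }\cH\;.\label{ef3}
\end{gather}
\end{prop}

\begin{prop}\label{pPI}
For every compactly supported Lipschitz function $\psi:\R^d\to[-1,1]$ that vanishes on
$\cA_\e\cup\cU_\e$,
\[
\int\psi^2\,e^{-V/\e}\,d\bx\,\le\,C\,[\,\En(\psi)+\alpha_\e\,]\;.
\]
\end{prop}

Let $F:[0,1]\to[0,1]$ be continuous and piecewise $C^1$, with $F(0)=0$ and $F(1)=1$. Then Proposition
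\ref{pPI} applies to $\psi=F(h)-f$. Since $\En(\psi)\le2\En(F(h))+2\En(f)$, Lemma \ref{lgreen}(2) and
\eqref{ef1} give
\begin{equation}\label{ekey}
\int(F(h)-f)^2\,e^{-V/\e}\,d\bx\,\le\,C\,\Big[\,\capa\int_0^1F'(t)^2\,dt+\alpha_\e\,\Big]\;,
\end{equation}
with $C$ independent of $F$. We use this bound twice.

\subsection{Capacity}

\begin{prop}\label{pcap}
We have $\capa=[\,1+o_\e(1)\,]\,\alpha_\e\,\omega_0$.
\end{prop}

\begin{proof}
Lemma \ref{lgreen}(1) with $g=f$ gives $\capa=-\int h\,\gen f\,d\mu_\e$, while
$\En(f)=-\int f\,\gen f\,d\mu_\e$. By the Cauchy--Schwarz inequality, \eqref{ekey} with $F(t)=t$, and
\eqref{ef2},
\begin{align*}
|\,\capa-\En(f)\,|\,&\le\,\Big(\int(h-f)^2\,e^{-V/\e}\,d\bx\Big)^{1/2}
\Big(\int(\gen f)^2\,e^{(V-2U)/\e}\,d\bx\Big)^{1/2}\\
&\le\,o_\e(1)\,[\,\capa+\alpha_\e\,]\;.
\end{align*}
The claim now follows from \eqref{ef1}.
\end{proof}

\subsection{Mass of the equilibrium potential}

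\begin{prop}\label{pmass}
We have $\int h\,d\mu_\e=[\,1+o_\e(1)\,]\,(2\pi\e)^{d/2}\,e^{-h_0/\e}\,\nu_0$.
\end{prop}

\begin{proof}
By Laplace's method, the right-hand side is the asymptotics of $\mu_\e(\cH_0)$. So it suffices to
prove that
\begin{equation}\label{eL1}
\int|\,h-\one_{\cH_0}|\,d\mu_\e\,\le\,C\,e^{-(h_0+c)/\e}\;.
\end{equation}
Let $s=e^{-\Lambda/\e}$ and $F(t)=\min\{\sqrt t,\,t/\sqrt s\}$. For $t\in[0,1]$ we have
\[
1-t\,\le\,2\,(1-F(t))\qquad\text{and}\qquad t\,\le\,s+F(t)^2\;,
\]
and $\int_0^1F'(t)^2\,dt=1+\Lambda/(4\e)$. We combine \eqref{ekey} with Proposition \ref{pcap}, and
use \eqref{ef3} and $V\ge U$ to replace $f$ by $\one_{\cH_0}$. This gives
\begin{equation}\label{elevel}
\int_{\cH}(F(h)-\one_{\cH_0})^2\,e^{-V/\e}\,d\bx\,\le\,C\,\e^{-1}\,e^{-H/\e}\;.
\end{equation}

On $\cH_0$ we have $2U-V=H-(2-\theta)(H-U)\ge2h_0-H+\theta(H-h_0)$. Hence, by the Cauchy--Schwarz
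inequality and \eqref{elevel},
\begin{align*}
\int_{\cH_0}(1-h)\,d\mu_\e\,&\le\,C\,\Big(\e^{-1}e^{-H/\e}\int_{\cH_0}e^{(V-2U)/\e}\,d\bx\Big)^{1/2}\\
&\le\,C\,\e^{-1/2}\,e^{-h_0/\e}\,e^{-\theta(H-h_0)/(2\e)}\;.
\end{align*}
On $\cH_1$ we have $s\,e^{-U/\e}\le e^{-H/\e}$. Hence, by the last bound in \eqref{eVprop} and
\eqref{elevel},
\begin{align*}
\int_{\cH_1}h\,d\mu_\e\,&\le\,C\,e^{-H/\e}+e^{(H-h_0)/(2\e)}\int_{\cH_1}F(h)^2\,e^{-V/\e}\,d\bx\\
&\le\,C\,\e^{-1}\,e^{-(H+h_0)/(2\e)}\;.
\end{align*}
Finally, $\int_{\cH^c}h\,d\mu_\e\le Ce^{-H/\e}$ by \eqref{etail}. Since $H>h_0$, these three bounds
prove \eqref{eL1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
By Propositions \ref{ptime}, \ref{pcap}, and \ref{pmass},
\[
\mathbb{E}^\e_{\bx_0}[\,\tau_{\partial\Omega}\,]\,=\,u(\bx_0)\,=\,[\,1+o_\e(1)\,]\,
\frac{\nu_0}{\omega_0}\,\exp\frac{H-h_0}{\e}\;,
\]
uniformly in $R$. As there is no explosion, $\tau_{\partial\Omega}$ increases to the hitting time of
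$\overline{\cU_\e}$ when $R\to\infty$. This time is almost surely equal to $\tau_{\cU_\e}$, because a
non-degenerate diffusion started on a sphere enters the open ball immediately. Monotone convergence
completes the proof.
\end{proof}

\section{Construction of Test Function}\label{sec7}

In this section, we prove Proposition \ref{ptest}. For $\bs\in\Sigma_0$, take $\bv=\bv^{\bs}$ as in
Lemma \ref{lmat} and put
\[
\zeta_{\bs}(\bx)\,=\,\sqrt{\mu^{\bs}}\;\bv^{\bs}\cdot(\bx-\bs)\;.
\]
We first extend these affine functions to one function on $\R^d$.

\begin{lem}\label{lzeta}
For suitable signs of the vectors $\bv^{\bs}$, there are $A>0$ and a smooth function
$\zeta:\R^d\to[-A,A]$, independent of $\e$, with the following properties.
\begin{enumerate}
\item We have $\zeta=\zeta_{\bs}$ near each $\bs\in\Sigma_0$, $\zeta=A$ near $\bx_0$, and $\zeta=-A$
near $\cM_1$ and on $\{U\ge H+1\}$.
\item We have $\zeta>0$ on $\cH_0$ and $\zeta<0$ on $\cH_1$.
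\item On the support of $\nabla\zeta$, we have
\[
U+\zeta^2\,\ge\,2U-V+\zeta^2\,\ge\,H+c\,\dist(\,\cdot\,,\Sigma_0)^2\;.
\]
Moreover, $U+\zeta^2\ge H$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\max\{H-U,\,(2-\theta)(H-U)\}$. By \eqref{eV}, $2U-V\ge H-P$. So for (3) it suffices to show
that $\zeta^2-P$ is positive outside $\Sigma_0$ and grows quadratically near $\Sigma_0$.

\smallskip
\noindent\textit{Near a saddle point.} For $0<k<2$, the function $\zeta_{\bs}^2+k(U-H)$ and its
gradient vanish at $\bs$. Its Hessian there is
$k\,[\,\bH^{\bs}+(2/k)\,\mu^{\bs}\,\bv\otimes\bv\,]$, which is positive definite by Lemma
\ref{lmat}(2). Taking $k=1$ and $k=2-\theta$, we find a neighborhood $\cN^{\bs}$ as in Lemma
\ref{lgeom} on which
\begin{equation}\label{eloc}
\zeta_{\bs}^2-P\,\ge\,c\,|\bx-\bs|^2\;.
\end{equation}
We take the sets $\cN^{\bs}$ disjoint, contained in $\{U<H+1\}$, and containing neither $\bx_0$ nor a
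local minimum.

By \eqref{eloc}, $\zeta_{\bs}$ has no zero in $\cN^{\bs}\cap\cH$, so its sign is constant on each of
the connected sets $\cN^{\bs}\cap\cH_i$. Both signs occur: by Lemma \ref{lmat}(1), for small $t\neq0$
the point $\bs+t\,(\bH^{\bs})^{-1}\bv$ lies in $\cH$, and $\zeta_{\bs}=-t/\sqrt{\mu^{\bs}}$ there. We
choose the sign of $\bv$ so that $\zeta_{\bs}>0$ on $\cN^{\bs}\cap\cH_0$, and hence $\zeta_{\bs}<0$ on
$\cN^{\bs}\cap\cH_1$.

\smallskip
\noindent\textit{Gluing.} Let $\cK$ be the union of $\overline{\cH_1}$ and the local minima of $U$ at
level $H$. Then $\cK$ is compact, $\overline{\cH_0}\cup\cK=\{U\le H\}$, and
$\overline{\cH_0}\cap\cK=\Sigma_0$. Hence the sets $\cN^{\bs}$ and
\[
\cO_+\,=\,\{U<H+1\}\setminus\cK\;,\qquad\cO_-\,=\,\R^d\setminus\overline{\cH_0}
\]
form an open cover of $\R^d$. Let $\chi_{\bs},\chi_+,\chi_-$ be a smooth partition of unity
subordinate to this cover. Take $A$ larger than $\sqrt{2\Lambda}$ and than each
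$\sup_{\cN^{\bs}}|\zeta_{\bs}|$, and define
\[
\zeta\,=\,A\,\chi_+-A\,\chi_-+\sum_{\bs\in\Sigma_0}\chi_{\bs}\,\zeta_{\bs}\;.
\]
Each of the points in $\Sigma_0\cup\{\bx_0\}\cup\cM_1\cup\{U\ge H+1\}$ belongs to only one set of the
cover. This gives (1).

On $\overline{\cH_0}\setminus\Sigma_0$ we have $\chi_-=0$. So by \eqref{eloc} and the choice of $A$,
the value of $\zeta$ is a convex combination of numbers larger than $\sqrt P$, whence $\zeta>\sqrt P$.
In the same way, $\zeta<-\sqrt P$ on $\cK\setminus\Sigma_0$. This gives (2). Since $P<0$ on $\{U>H\}$,
we conclude that $\zeta^2-P>0$ outside $\Sigma_0$. Together with \eqref{eloc} and the compactness of
the support of $\nabla\zeta$, this gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ptest}]
Define
\[
f(\bx)\,=\,\frac{1}{c_\e}\int_{-A}^{\zeta(\bx)}e^{-t^2/(2\e)}\,dt\;,\qquad
c_\e\,=\,\int_{-A}^{A}e^{-t^2/(2\e)}\,dt\,=\,[\,1+O(e^{-c/\e})\,]\sqrt{2\pi\e}\;.
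\]
By Lemma \ref{lzeta}(1), $f$ has the required support and the required values on $\cA_\e$ and
$\cU_\e$. For $0\le z\le A$ we have $\int_z^Ae^{-t^2/(2\e)}\,dt\le c_\e\,e^{-z^2/(2\e)}$. Hence, by
parts (2) and (3) of the lemma, $(f-\one_{\cH_0})^2\le e^{-\zeta^2/\e}\le e^{(U-H)/\e}$ on $\cH$. This
is \eqref{ef3}.

Next,
\[
\En(f)\,=\,\frac{\e}{c_\e^2}\int|\nabla\zeta|^2\,e^{-(U+\zeta^2)/\e}\,d\bx\;.
\]
On the support of $\nabla\zeta$, the phase $U+\zeta^2$ attains its minimum $H$ exactly on $\Sigma_0$.
Its Hessian at $\bs$ is $\bH^{\bs}+2\mu^{\bs}\,\bv\otimes\bv$, which has determinant $-\det\bH^{\bs}$
by Lemma \ref{lmat}(2). Since $|\nabla\zeta|^2=\mu^{\bs}$ near $\bs$, Laplace's method gives
\eqref{ef1}.

Finally, $\gen f=c_\e^{-1}\,e^{-\zeta^2/(2\e)}\,r_\e$, where
\[
r_\e\,=\,\e\,\Delta\zeta-\zeta\,|\nabla\zeta|^2-(\nabla U+\bl)\cdot\nabla\zeta
\]
is uniformly bounded and vanishes outside the support of $\nabla\zeta$. Near $\bs$, it does not depend
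on $\e$ and equals
\[
-\sqrt{\mu^{\bs}}\;\bv\cdot\big[\,\mu^{\bs}(\bx-\bs)+(\nabla U+\bl)(\bx)\,\big]\;.
\]
The linear part of this expression at $\bs$ vanishes, because
$(\bH^{\bs}+\bL^{\bs})^\dagger\bv=-\mu^{\bs}\bv$. Thus $r_\e=o(|\bx-\bs|)$, and $r_\e=O(|\bx-\bs|^2)$
if $\bl\in C^2$. By Lemma \ref{lzeta}(3),
\[
\int(\gen f)^2\,e^{(V-2U)/\e}\,d\bx\,\le\,\frac{C}{\e}\,e^{-H/\e}
\int r_\e^2\,e^{-c\,\dist(\bx,\Sigma_0)^2/\e}\,d\bx\;.
\]
The substitution $\bx=\bs+\sqrt\e\,\bz$ near each $\bs$ and dominated convergence show that the last
integral is $o(\e^{1+d/2})$, and $O(\e^{2+d/2})$ if $\bl\in C^2$. This proves \eqref{ef2}.
\end{proof}

\section{Weighted Poincar\'e Inequality}\label{sec8}

In this section, we prove Proposition \ref{pPI}. An integration by parts reduces the inequality to
small balls around the critical points, and each ball is then treated by a crude bound.

\begin{proof}[Proof of Proposition \ref{pPI}]
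By \eqref{eV}, $\nabla U\cdot\nabla V\ge\theta\,|\nabla U|^2$ almost everywhere. The field
$\psi^2e^{-V/\e}\nabla U$ is Lipschitz and compactly supported, so its divergence has integral zero.
Therefore
\begin{align*}
\int\Big[\,\frac{\theta}{\e}|\nabla U|^2-\Delta U\,\Big]\,\psi^2\,e^{-V/\e}\,d\bx\,
&\le\,2\int\psi\,\nabla\psi\cdot\nabla U\,e^{-V/\e}\,d\bx\\
&\le\,\int\Big[\,\frac{\theta}{2\e}\,\psi^2|\nabla U|^2+\frac{2\e}{\theta}\,|\nabla\psi|^2\,\Big]\,
e^{-V/\e}\,d\bx\;.
\end{align*}
Since $V\ge U$, it follows that
\[
\int q\,\psi^2\,e^{-V/\e}\,d\bx\,\le\,\frac{2}{\theta}\,\En(\psi)\;,\qquad\text{where}\quad
q\,=\,\frac{\theta}{2\e}\,|\nabla U|^2-\Delta U\;.
\]
By \eqref{efar}, $q\ge1$ outside a fixed compact set. On that set, $\Delta U$ is bounded, and
$|\nabla U|$ is at least a constant times the distance to the critical points, because $U$ is a Morse
function. Hence, for a large constant $K$, we have $q\ge1$ outside the balls
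$\mathcal{B}_{\bc}=\cD_{K\sqrt\e}(\bc)$ around the critical points $\bc$, and $q\ge-C$ inside them.
Thus
\begin{equation}\label{ehardy}
\int\psi^2\,e^{-V/\e}\,d\bx\,\le\,\frac{2}{\theta}\,\En(\psi)
+C\sum_{\bc}\int_{\mathcal{B}_{\bc}}\psi^2\,e^{-V/\e}\,d\bx\;.
\end{equation}

Suppose first that $U(\bc)\ge H$. Then $V\ge U\ge H-C\e$ on $\mathcal{B}_{\bc}$. Since $|\psi|\le1$,
the corresponding term of the sum is at most $C\alpha_\e$.

Suppose now that $\bc\in\cH$. By \eqref{eVprop}, there is a regular value $t$ of $U$ with
$U(\bc)<t<V(\bc)<H$, and with $t>H'$ if $\bc\in\cH_0$. Let $\cO$ be the component of $\{U<t\}$ that
contains $\bc$. It is a bounded domain with $C^1$ boundary, and it does not depend on $\e$. If
$\bc\in\cH_0$, then $\cO$ contains $\bx_0$ by the choice of $H'$. If $\bc\in\cH_1$, then $\cO$
contains a point of $\cM_1$, namely a minimizer of $U$ on $\overline{\cO}$. In both cases, $\cO$
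contains $\mathcal{B}_{\bc}$ and a ball of radius $\e^2$ on which $\psi=0$.

Let $\overline\psi$ be the mean of $\psi$ over $\cO$. Integrating over the latter ball and using the
classical Poincar\'e inequality on $\cO$ \cite[Section 5.8.1]{Ev}, we get
\[
c\,\e^{2d}\,\overline\psi^{\,2}\,\le\,\int_{\cO}(\psi-\overline\psi)^2\,d\bx\,\le\,
C\int_{\cO}|\nabla\psi|^2\,d\bx\,\le\,C\,\e^{-1}\,e^{t/\e}\,\En(\psi)\;.
\]
Hence $\int_{\cO}\psi^2\,d\bx\le C\,\e^{-2d-1}\,e^{t/\e}\,\En(\psi)$. Since $\nabla V(\bc)=\bm{0}$, we
have $V\ge V(\bc)-C\e$ on $\mathcal{B}_{\bc}$, and so
\[
\int_{\mathcal{B}_{\bc}}\psi^2\,e^{-V/\e}\,d\bx\,\le\,C\,\e^{-2d-1}\,e^{-(V(\bc)-t)/\e}\,\En(\psi)
\,\le\,\En(\psi)\;.
\]
Inserting the two cases into \eqref{ehardy} completes the proof.
\end{proof}

\end{document}
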